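\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\jb}{\overline{J}}
\newcommand{\tR}{\widetilde R}
\newcommand{\cEnd}{{\cal E}nd\,}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\qed}{\hfill$\Diamond$\par\medskip}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\sl #2}\par\smallskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }

\begin{document}
\centerline{\Large\bf The Euler number of the compactified Jacobian}
\vskip 8pt
\centerline{\Large\bf as the index of a vector field.}
\bigskip
\begin{center}
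Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fantechi, G\"ottsche and van Straten proved that, for a rational curve with
planar singularities, the multiplicity of the $\delta$-constant stratum is the
Euler number of the compactified Jacobian. We deduce this from the
Poincar\'e--Hopf theorem, applied to a vector field with a single zero. The
proof does not pass through nodal curves, and it assumes nothing about the
structure of the stratum.
\end{abstract}

\section*{Introduction}

Let $C$ be an integral projective curve with planar singularities and
$\nu:\widetilde C\to C$ its normalisation. Write $\delta(C,p)$ for the length
of $\nu_*\cO_{\widetilde C}/\cO_C$ at $p$, and $\delta(C)$ for the total
length. The curve is rational exactly when $\delta(C)$ equals its arithmetic
genus. The {\em compactified Jacobian} $\jb C$ is the moduli space of torsion
free sheaves $\cF$ of rank one on $C$ with $\chi(\cF)=\chi(\cO_C)$.

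In the base $B$ of a semi-universal deformation of $C$, the points $s$ with
$\delta(C_s)=\delta(C)$ form the {\em $\delta$-constant stratum} $B^\delta$. We
give it the reduced structure and call $m(C)$ its multiplicity at $0$. Thus
$m(C)$ counts the points near $0$ where $B^\delta$ meets a general small
translate of a general linear space of complementary dimension. The
semi-universal deformation of a germ $(C,p)$ gives in the same way a number
$m(C,p)$. Following \cite{FGS}, we put $M(C,p)=\jb D$, where $D$ is any
rational curve whose only singularity is $(C,p)$. Our purpose is to give a
simpler proof of the main theorem of \cite{FGS}.

\stat{Theorem 1.}{If $C$ is an integral projective rational curve with planar
singularities, then
$$e(\jb C)=m(C).$$
For every reduced plane curve singularity $(C,p)$ one has $e(M(C,p))=m(C,p)$.}

The proof in \cite{FGS} moves a slice of $B$ until all its rational fibres are
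nodal, and adds up the Euler numbers of the compactified Jacobians along the
slice. This requires two bodies of earlier work. One is the theory of
$B^\delta$ due to Teissier \cite{T} and Diaz--Harris \cite{DH}, which gives its
codimension, its tangent cone and the density of nodal curves in it. The other
is Beauville's computation \cite{B} of $e(\jb C)$ for nodal and for irrational
curves. Shende \cite{Sh} extended the theorem to all Severi strata by carrying
out the same count on Hilbert schemes of points, again relying on \cite{T} and
\cite{DH}. We use none of these results, and we compute only one Euler number.

The number $e(\jb C)$ is the weight of $C$ in the Yau--Zaslow count of rational
curves on a K3 surface \cite{B}. Our method also gives its interpretation by
stable maps, independently of Theorem 1.

\stat{Theorem 2.}{Let $C$ be an integral rational curve on a smooth projective
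K3 surface $S$. Then $e(\jb C)$ is the length of the space of stable maps
$M_{0,0}(S,[C])$ at the normalisation map $\PP^1\to S$.}

This is the second assertion of \cite[Theorem 2]{FGS}. The first assertion made
there, that $m(C)$ is the length of the space of stable maps to $C$ itself, is
false in general \cite[\S7.2]{OY}. Zhao \cite{Z} corrected it and completed the
deduction of Theorem 2 from Theorem 1.

Here is the idea. Let $X\to B$ be the relative compactified Jacobian. Twisting
a sheaf by a moving smooth point of the curve defines a vector field $v$ on
$X$, tangent to the fibres. It vanishes at $\cF$ if and only if $\cF$ admits an
endomorphism with a single simple pole, and this forces the curve to be
rational and $\cF$ to come from $\PP^1$. The zero scheme $Y$ of $v$ therefore
maps bijectively to $B^\delta$. It is smooth, because a parametrisation can be
deformed freely. Over a general slice of $B$ the field has just one zero. Its
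index is $e(\jb C)$ by Poincar\'e--Hopf. It is also the intersection number of
$Y$ with the slice, which is $m(C)$.

Several ingredients are borrowed. The slice and the results of section A come
from \cite[sections A--C]{FGS}. We prove these results by describing a sheaf by
a matrix in one variable, as for spectral curves \cite{BNR}. A trace
computation familiar from Hitchin systems then replaces the Fitting ideals,
periodic resolutions and local duality of \cite{FGS}; compare also the
treatment of integrable systems in \cite{MS}. The field $v$ is the first flow
of the KP hierarchy \cite{SW}. Lemma B.1 is an infinitesimal form of
Beauville's description of stabilisers \cite[Lemma 2.1]{B}, and Proposition B.4
is the counterpart for $Y$ of \cite[Lemma D.1]{FGS}. What seems to be new is
the use of $v$ and its zero scheme to compute both sides of Theorem 1.

\head{Conventions.} The ground field is $\C$. A {\em family} is a flat
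projective family of integral curves with planar singularities over a smooth
variety. Local rings and stalks are analytic; on a projective scheme we
identify analytic and algebraic coherent sheaves. The letters $T,T'$ denote
local artinian $\C$-algebras with residue field $\C$. A {\em small extension}
is a surjection $T'\to T$ with one-dimensional kernel $\C\ep$. A scheme of
finite type is smooth if its $T$-points lift along all small extensions.

\head{Preliminaries.} Beyond basic algebra and analytic geometry, the proof of
Theorem 1 uses the following standard facts.

(P1) The semi-universal deformation of $C$ is represented by a family
$\cC\to B$ which is {\em locally versal}: for every $s\in B$ the
Kodaira--Spencer map
$$T_sB\longrightarrow\bigoplus_{p\in{\rm Sing}\,C_s}\cO_{C_s,p}/(f_x,f_y),
\qquad w\mapsto(\partial_wf)_p,$$
is onto. Here $f$ stands for a local equation at $p$. (See \cite{Se}.
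Surjectivity holds at $0$ because $H^2(C,\Theta_C)=0$, and it is an open
condition.)

(P2) Every family $\cC\to B$ has a relative compactified Jacobian $\pi:X\to B$,
proper over $B$ \cite[\S8]{AK}. It represents the \'etale sheaf of flat
families of sheaves as above. In particular a $T$-point of $X$ is a pair
$(\sigma,\cF)$, where $\sigma$ is a $T$-point of $B$, centred at some $s$, and
$\cF$ is a $T$-flat coherent sheaf on $C_\sigma$, up to isomorphism, whose
reduction lies in $\jb C_s$.

(P3) If a vector field on a compact manifold $K$ has isolated zeros and points
outwards along $\partial K$, then its indices add up to $e(K)$
\cite[\S6]{Mi}.

(P4) Let $h:(\C^k,0)\to(\C^k,0)$ be holomorphic with an isolated zero. Then
$\dim\cO_{\C^k,0}/(h_1,\dots,h_k)$ equals the index of $h$ as a vector field.
It also equals the number of preimages near $0$ of a general small value
\cite[Ch.~5, \S2]{GH}.

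\section*{A. Sheaves and matrices.}

Let $\cC\to B$ be a family and $p$ a singular point of a fibre $C_s$. Let $R$
be the local ring of $C_s$ at $p$ and $\tR$ its normalisation. By Weierstrass
preparation, $\cC$ is defined near $p$ in $\C^2\times B$ by a Weierstrass
polynomial in $y$, of degree $n$ say. We write $f$ for its value at $s$, and
$f_\sigma\in T\{x\}[y]$ for its value at a $T$-point $\sigma$ centred at $s$.
Put $O=\C\{x\}$. We identify $R=O[y]/(f)$ with the space of polynomials of
degree less than $n$ in $y$.

A torsion free $R$-module $M$ of rank one is free of rank $n$ over $O$. Let
$f_T\in T\{x\}[y]$ be a monic lift of $f$, and let $M_T$ be a $T$-flat lift of
$M$ to $R_T=T\{x\}[y]/(f_T)$. Then $M_T$ is free of rank $n$ over $T\{x\}$, and
$y$ acts on it by a matrix $A$. We have
\begin{equation}\label{char}
\det(y-A)=f_T.
\end{equation}
Indeed $M[1/x]\cong R[1/x]$, so by flatness $M_T[1/x]\cong R_T[1/x]$, and $y$
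has characteristic polynomial $f_T$ on $R_T$. Conversely, by Cayley--Hamilton,
a matrix satisfying (\ref{char}) makes $T\{x\}^n$ an $R_T$-module.

In this way a $T$-point of $X$ gives one matrix $A$ at each singular point.

\stat{Lemma A.1.}{Let $T'\to T$ be a small extension and $(\sigma,\cF)$ a
$T$-point of $X$. Choose a lift $\sigma'$ of $\sigma$ and, at each singular
point, a lift $A'$ of $A$. Write $\det(y-A')=f_{\sigma'}+\ep g$, and suppose
that $g\in(f,f_x,f_y)$ at each singular point. Then $(\sigma,\cF)$ has a lift
$(\sigma',\cF')$ such that, after a change of the coordinates $x,y$ which is
trivial over $T$, the stalk $\cF'_p$ is $T'\{x\}^n$ with $y$ acting by $A'$.}

\pf If $g=af+bf_x+cf_y$, then
\begin{equation}\label{coord}
f_{\sigma'}+\ep g=(1+\ep a)\,f_{\sigma'}(x+\ep b,\,y+\ep c).
\end{equation}
So in suitable coordinates $\det(y-A')$ is an equation of $C_{\sigma'}$, and
$A'$ defines a flat lift of $\cF$ near $p$. This gives a lift on a union $U$ of
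small disjoint neighbourhoods of the singular points. On the smooth locus $U'$
the sheaf $\cF$ is invertible, and it lifts because $H^2(U',\cO)=0$. Finally
$U\cap U'$ is a disjoint union of punctured discs, so $H^1(U\cap U',\cO)=0$.
Hence the two lifts are isomorphic there, as lifts of $\cF$, and we glue
them.\qed

\stat{Corollary A.2.}{If the family is locally versal, then for any choice of
the matrices $A'$ there is a $\sigma'$ to which Lemma A.1 applies. In
particular $X$ is smooth.}

\pf Replacing $\sigma'$ by $\sigma'+\ep w$, with $w\in T_sB$, replaces $g$ by
$g-\partial_wf$. Choose $w$ by local versality.\qed

\stat{Proposition A.3.}{If the family is locally versal, then each $T_sB$ has a
subspace $V_s$ of codimension $\delta(C_s)$ which is contained in the image of
$d\pi$ at every $\cF\in\jb C_s$. The image equals $V_s$ when $\cF$ is the direct
image of a line bundle on the normalisation.}

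\pf Fix $p$ and a module $M$ as above, with matrix $A\in\Mat_n(O)$. Let
$\ep^2=0$, and let $I(M)$ be the set of $g\in R$ such that
$$f+\ep g=\det(y-A-\ep Z)\quad\hbox{for some }Z\in\Mat_n(O).$$
By (\ref{char}), this says that $M$ has a flat lift to the deformation
$f+\ep g$. For $g\in(f_x,f_y)R$ that deformation is trivial by (\ref{coord}),
so $I(M)\supset(f_x,f_y)R$.

To compute $I(M)$, use as coordinates on monic polynomials of degree $n$ the
power sums $P_1,\dots,P_n$ of the roots; Newton's identities allow this. We get
a linear bijection $g\mapsto\ell_g$ from $R$ to $\Hom_O(R,O)$, defined by
$$P_i(f+\ep g)=P_i(f)+\ep\,i\,\ell_g(y^{i-1}),\qquad i=1,\dots,n.$$
Embed $R$ in $\Mat_n(O)$ by $y\mapsto A$. Since
$$\tr\,(A+\ep Z)^i=\tr A^i+\ep\,i\tr(A^{i-1}Z),$$
we have $g\in I(M)$ if and only if $\ell_g$ has the form $r\mapsto\tr(rZ)$,
that is, if and only if $\ell_g$ extends to an $O$-linear form on $\Mat_n(O)$.

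The centraliser $E=\End_R(M)$ of $A$ is a direct summand of $\Mat_n(O)$,
because the quotient is torsion free. So the condition is that $\ell_g$ extend
to $E$. Now $E$ is a finite extension of $R$ inside its total ring of
fractions, whence $R\subset E\subset\tR$, and $E=\tR$ for $M=\tR$. Therefore
$I(M)\supset I(\tR)$. By the elementary divisor theorem, the forms on $R$ which
extend to $\tR$ have codimension $\dim\tR/R=\delta(C_s,p)$.

By (\ref{char}) and Lemma A.1, a vector $w$ lies in the image of $d\pi$ at
$\cF$ if and only if $\partial_wf\in I(\cF_p)$ for all $p$. So we may take
$$V_s=\{w\mid\partial_wf\in I(\tR)\hbox{ at each singular point}\},$$
which has codimension $\delta(C_s)$ by local versality.\qed

\section*{B. The vector field and its zeros.}

Let $\cC\to B$ be a family of curves of arithmetic genus $\delta$, and let
$0\in B$. After passing to an \'etale neighbourhood of $0$, we can choose a
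section $q$ through smooth points of the fibres, and an equation $z$ of $q$ on
a Zariski neighbourhood of $q$. Glue the trivial bundles on this neighbourhood
and on $\cC\setminus q$ by the function $1+\ep/z$, where $\ep^2=0$. The result
is a line bundle $L$ on $\cC\times\Spec\C[\ep]$, trivial modulo $\ep$.

Tensoring with $L$ defines a $B$-morphism $X\times\Spec\C[\ep]\to X$ extending
the identity. This is a vector field $v$ on $X$ with $d\pi(v)=0$. Let
$Y\subset X$ be its zero scheme. Our sheaves are invertible near $q$, so their
endomorphisms there are functions.

\stat{Lemma B.1.}{A $T$-point $(\sigma,\cF)$ of $X$ lies in $Y$ if and only if
$\cF$ has an endomorphism $t$ over $C_\sigma\setminus q$ such that $t-1/z$ is
regular along $q$. This is the case whenever $H^1(C_\sigma,\cEnd\cF)=0$.}

\pf The point lies in $Y$ if and only if $\cF[\ep]\otimes L\cong\cF[\ep]$.
Composing with an automorphism of $\cF$, we can make such an isomorphism the
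identity modulo $\ep$. It is then given by $1+\ep t$ away from $q$ and by
$1+\ep t'$ near $q$, subject to $t-t'=1/z$. Such a pair exists if and only if
the \v Cech cocycle $1/z$ of $\cEnd\cF$ is a coboundary.\qed

\stat{Corollary B.2.}{The closed points of $Y$ are the sheaves
$\nu_*\cO_{\PP^1}(-\delta)$ on the rational fibres. Thus $\pi$ maps $Y$
bijectively onto the set of $s$ for which $C_s$ is rational.}

\pf Let $\cF\in\jb C_s$ be a zero of $v$. As
$\cEnd\cF\subset\nu_*\cO_{\widetilde C_s}$, the endomorphism $t$ is a function
on $\widetilde C_s$ with a single simple pole. So $\widetilde C_s=\PP^1$, with
coordinate $t$. Away from $q$ the algebra $\nu_*\cO_{\PP^1}$ is generated by
$t$, hence it equals $\cEnd\cF$. Therefore $\cF$ is the direct image of a line
bundle, of degree $-\delta$ because $\chi(\cF)=1-\delta$. Conversely, this
sheaf has $H^1(\cEnd\cF)=H^1(\cO_{\PP^1})=0$.\qed

The same reasoning describes $Y$ as a scheme.

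\stat{Lemma B.3.}{Let $(\sigma,\cF)$ be a $T$-point of $X$ centred at a point
of $Y$. It lies in $Y$ if and only if, at each singular point $p$,
\begin{itemize}
\item[$(*)$] $\cF_p\cong\tR\otimes T$, with $\cO_{C_\sigma,p}$ acting through a
$T$-algebra homomorphism to $\tR\otimes T$ which lifts the inclusion
$R\subset\tR$.
\end{itemize}
In that case $\cEnd\cF$ is a flat deformation of $\nu_*\cO_{\PP^1}$, with stalk
$\tR\otimes T$ at $p$.}

\pf Suppose the point lies in $Y$. The curve $C_\sigma\setminus q$ is affine,
and the endomorphism $t$ makes $H^0(C_\sigma\setminus q,\cF)$ a $T[t]$-module.
This module is $T$-flat, and by the previous proof its reduction is free of
rank one over $\C[t]$. So it is free of rank one over $T[t]$. The functions on
$C_\sigma\setminus q$ commute with $t$, hence they act through a homomorphism
to $T[t]$ lifting $\nu^*$. Passing to stalks gives $(*)$.

Now suppose $(*)$. The map $\cO_{C_\sigma,p}\to\tR\otimes T$ becomes surjective
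when $x$ is inverted, since its reduction does. Moreover $x$ is not a zero
divisor on $\tR\otimes T$. So every endomorphism of $\cF_p$ is linear over
$\tR\otimes T$, which means that $(\cEnd\cF)_p=\tR\otimes T$. At smooth points
$\cEnd\cF=\cO_{C_\sigma}$. Thus $\cEnd\cF$ is $T$-flat with reduction
$\nu_*\cO_{\PP^1}$. It is then a successive extension of copies of
$\nu_*\cO_{\PP^1}$, so its $H^1$ vanishes and Lemma B.1 applies.\qed

\stat{Proposition B.4.}{If the family is locally versal, then $Y$ is smooth.}

\pf Take a $T$-point of $Y$ and a small extension $T'\to T$. At each singular
point, $x$ and $y$ act on $\cF_p=\tR\otimes T$ as multiplication by two
elements. Lift these arbitrarily to $x',y'\in\tR\otimes T'$. With $x$ acting as
$x'$, the module $\tR\otimes T'$ is free over $T'\{x\}$, on any lift of a basis
of $\cF_p$. Multiplication by $y'$ is given by a matrix $A'$ lifting $A$.
Corollary A.2 and Lemma A.1 provide a lift of our point to a $T'$-point of $X$
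with these stalks. It satisfies $(*)$ by construction, so it lies in $Y$.\qed

\section*{C. Proof of Theorem 1.}

We keep the notation of section B, and assume that $C=C_0$ is rational. Let
$\cF_0$ be the unique point of $Y$ over $0$.

\stat{Proposition C.1.}{Let $W\subset B$ be a germ of complex submanifold at
$0$. Suppose that $X_W=X\times_BW$ is smooth and that $C$ is the only rational
fibre over $W$. Then $e(\jb C)$ is the length of $Y\cap X_W$.}

\pf The field $v$ is tangent to $X_W$, and by Corollary B.2 its only zero there
is $\cF_0$. By (P4), its index is the length of $Y\cap X_W$.

Represent $W$ by a ball and put $r=\|\pi\|^2$ on $X_W$. This function is real
analytic and proper over a neighbourhood of $0$, so it has no critical value in
$(0,\eta]$ for some $\eta>0$. The sets $K_a=\{r\le a\}$, for $0<a\le\eta$, are
therefore compact manifolds with boundary, and the inclusions between them are
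homotopy equivalences. Their intersection is $\jb C$. By continuity of \v Cech
cohomology, $e(\jb C)=e(K_\eta)$.

Regard $v$ as a real vector field; then $dr(v)=0$. Choose a Riemannian metric
and a smooth function $\phi\ge0$ on $K_\eta$ which vanishes near $\jb C$ and is
positive on the boundary. The field $v'=v+\phi\,{\rm grad}\,r$ satisfies
$dr(v')>0$ wherever $\phi>0$. So it points outwards along the boundary and its
only zero is $\cF_0$, near which it equals $v$. Now apply (P3).\qed

\noindent{\bf Proof of Theorem 1.} Take the family of (P1), identify a
neighbourhood of $0$ in $B$ with an open set in $\C^N$, and put $d=N-\delta$.
By Corollary B.2 and Proposition B.4, $Y$ is a manifold and
$\pi:Y\to B^\delta$ is a proper bijection, hence a homeomorphism. By
Proposition A.3, the differential of $\pi:X\to B$ has rank $d$ at each point of
$Y$. An injective holomorphic map is generically an immersion, so
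$$\dim B^\delta=\dim Y\le d.$$

A general linear subspace $W\subset\C^N$ of dimension $\delta$ therefore meets
$B^\delta$, near $0$, only in $0$. It is also complementary to $V_0$. Let
$\rho=(\rho_1,\dots,\rho_d)$ be the composition of $\pi$ with the projection
$\C^N\to\C^N/W\cong\C^d$. By Corollary A.2 and Proposition A.3, $\rho$ is a
submersion along $\jb C$. As $\pi$ is proper, we may shrink $B$ so that it is a
submersion everywhere. Then $X_W=\rho^{-1}(0)$ is smooth, and Proposition C.1
gives
\begin{equation}\label{length}
e(\jb C)=\dim\cO_{Y,\cF_0}/(\rho_1,\dots,\rho_d).
\end{equation}

The field $v$ is a section of the bundle $\ker d\rho$, of rank $\dim X-d$. So
its zero scheme $Y$ has dimension at least $d$ at every point, and hence
exactly $d$. We can thus apply (P4) to $\rho:(Y,\cF_0)\to(\C^d,0)$. It shows
that (\ref{length}) is the number of points of $Y$ near $\cF_0$ lying over a
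general small translate of $W$. Under $\pi$ these correspond bijectively to the
points near $0$ where the translate meets $B^\delta$. Their number is $m(C)$,
which proves the first statement.

For the second, let $D$ be a rational curve whose only singularity is $(C,p)$.
By (P1), the base of the semi-universal deformation of $D$ maps submersively to
that of $(C,p)$. The $\delta$-constant stratum of $D$ is the inverse image of
that of $(C,p)$, so the two have the same multiplicity. Hence
$e(M(C,p))=e(\jb D)=m(D)=m(C,p)$.\qed

\section*{D. Stable maps to a K3 surface.}

{\bf Proof of Theorem 2.} Since $S$ is not uniruled, $C$ has a neighbourhood
$B$ in the linear system $|C|$ whose other members are integral and not
rational. By Mukai \cite[Example 0.5]{Mu}, the corresponding space $X$ is
smooth, and it is open in the moduli space of simple sheaves on $S$. So its
$T$-points centred at $\cF_0$ are the flat deformations of $\cF_0$ as a sheaf
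on $S$. Proposition C.1, with $W=B$, shows that $e(\jb C)$ is the length of
$Y$. It remains to match the $T$-points of $Y$ with the deformations of the
normalisation map, up to isomorphism of the source.

Let $\mu:\PP^1_T\to S\times\Spec T$ be such a deformation. Then
$\cF=\mu_*\cO(-\delta)$ is a flat deformation of $\cF_0$, so it defines a
$T$-point of $X$. This point satisfies $(*)$. By Lemma B.3 it lies in $Y$, and
$\cEnd\cF=\mu_*\cO$.

Conversely, for a $T$-point of $Y$, Lemma B.3 shows that the relative spectrum
of $\cEnd\cF$ is a flat deformation of $\PP^1$, hence isomorphic to $\PP^1_T$.
It comes with a map to $S\times\Spec T$, and $\cF$ is the direct image of a
line bundle on it, necessarily $\cO(-\delta)$. The two constructions are
functorial in $T$ and inverse to each other.\qed

\section*{E. Example.}

The cuspidal cubic has the semi-universal deformation $y^2=x^3+ax+b$. Here
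$X\cong\cC$, with coordinates $x,y,a$ on the affine part, and up to a unit
$$v=2y\,\partial_x+(3x^2+a)\,\partial_y.$$
Thus $Y$ is the smooth curve $y=0$, $a=-3x^2$. The map $\pi$ sends it by
$x\mapsto(-3x^2,2x^3)$ bijectively onto $B^\delta=\{4a^3+27b^2=0\}$, which has
multiplicity $2$. Over the slice $a=0$ the zero of $v$ has ideal $(y,x^2)$. Its
index is $2$, the Euler number of the cuspidal cubic.

\end{document}
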